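\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\omh}{\widehat{\omega}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Radial averaging operator and arbitrary radial weights]{Radial averaging operator on Bergman spaces induced by arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all radial weights $\om,\nu$ and all $0<p<\infty$, the radial averaging operator $T_\om$ is proved to be bounded from $A^p_\nu$ to $L^p_\nu$ if and only if
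$$
\M=\sup_{n\ge0}\frac{\|T_\om(z^n)\|_{L^p_\nu}}{\|z^n\|_{A^p_\nu}}<\infty .
$$
This removes the doubling hypothesis from a theorem of Korhonen, Pel\'aez and R\"atty\"a, whose criterion is shown to fail for every non-doubling $\nu$. The norms of $T_\om$ and of its maximal version are at most $C(p)\M^{\max\{1,p-1\}}$ and $C(p)\M^{\max\{1,p\}}$, and both exponents are optimal. For an arbitrary third radial weight $\eta$, testing on monomials characterizes the boundedness of $T_\om:A^p_\nu\to L^p_\eta$ exactly when $p\le2$. For doubling $\nu$, the boundedness of $T_\om:A^p_\nu\to L^q_\eta$ is characterized for all $0<p,q<\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a radial weight we mean a non-negative integrable function $\nu$ on the unit disc $\D$ that depends only on $|z|$. We write $\widehat\nu(r)=\int_r^1\nu(s)\,ds$ and $d\nu(r)=2r\nu(r)\,dr$. For $0<p<\infty$, the quasi-norm of the Lebesgue space $L^p_\nu$ is given by
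$$
\|f\|_{L^p_\nu}^p=\int_0^1M_p^p(r,f)\,d\nu(r),\qquad M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta,
$$
and the analytic functions in $L^p_\nu$ form the Bergman space $A^p_\nu$. Weights called $\om$ or $\nu$ are always assumed to satisfy $\omh>0$ and $\widehat\nu>0$ on $[0,1)$. The doubling class $\DD$ consists of those $\nu$ for which $\widehat\nu(r)\le C\widehat\nu(\frac{1+r}2)$. By \cite[Lemma~2.1]{Pe},
\begin{equation}\label{eq:doubling}
\nu\in\DD\quad\Longleftrightarrow\quad\sup_n\|z^n\|_{A^p_\nu}/\|z^{2n}\|_{A^p_\nu}<\infty .
\end{equation}

We study the radial averaging operator and its maximal version,
$$
T_\om(f)(re^{i\theta})=\frac1{\omh(r)}\int_r^1f(se^{i\theta})\om(s)\,ds,\qquad T^N_\om(f)=T_\om(N(f)),
$$
where $N(f)(z)=\sup_{\zeta\in\Gamma}|f(\zeta z)|$ and $\Gamma=\{\zeta\in\D:|\arg\zeta|<\frac12(1-|\zeta|)\}$. The norm of $T_\om$ on $A^p_\nu$ is computed on the dense subspace of polynomials. Whenever $T^N_\om$ is bounded, the integral defining $T_\om(f)$ converges absolutely almost everywhere for every $f\in A^p_\nu$, and it gives the continuous extension.

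On Lebesgue spaces, the boundedness of $T_\om$ is governed by Muckenhoupt's theorem \cite{Mu}, and the operator serves as a model for weighted Bergman projections, see \cite{KPR,MOPR}. Its action on Bergman spaces was described by Korhonen, Pel\'aez and R\"atty\"a \cite[Theorem~1]{KPR} under a doubling hypothesis.

\begin{lettertheorem}\label{th:A}
Let $0<p<\infty$ and let $\om$ be a radial weight. If $\nu\in\DD$, then each of the operators $T_\om$ and $T^N_\om$ is bounded from $A^p_\nu$ to $L^p_\nu$ exactly when
$$
\DD_p(\om,\nu)=\sup_{0<r<1}\frac{\omh(r)^p}{\int_r^1d\nu}\int_0^r\frac{d\nu(t)}{\omh(t)^p}<\infty .
$$
\end{lettertheorem}

After the substitution $x=\omh(r)$, this is the $B_p$-condition of Ari\~no and Muckenhoupt \cite{AM}. The proof in \cite{KPR} uses kernel estimates and Carleson embeddings for doubling weights, and its constants depend on the weights. We know of no later work on this problem outside $\DD$. The closest result is the recent moment characterization, due to R\"atty\"a and Wang \cite{RW}, of bounded Bergman projections and of embeddings between Bergman spaces with arbitrary radial weights.

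For radial weights $\om,\nu,\eta$ put $\om_{r,n}=\int_r^1s^n\om(s)\,ds$ and
$$
\M_p(\om,\nu,\eta)=\sup_{n\ge0}\frac{\|T_\om(z^n)\|_{L^p_\eta}}{\|z^n\|_{A^p_\nu}}
=\sup_{n\ge0}\left(\frac{\int_0^1\big(\om_{r,n}/\omh(r)\big)^p\,d\eta(r)}{\int_0^1r^{np}\,d\nu(r)}\right)^{\frac1p},
$$
where $n$ runs over the integers. Our main result needs no hypothesis on the weights.

\begin{theorem}\label{th:main}
Let $0<p<\infty$ and let $\om,\nu$ be radial weights. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $T^N_\om:A^p_\nu\to L^p_\nu$ is bounded;
\item[\rm(ii)] $T_\om:A^p_\nu\to L^p_\nu$ is bounded;
\item[\rm(iii)] $\M=\M_p(\om,\nu,\nu)<\infty$.
\end{itemize}
Moreover, with a constant $C(p)$ depending only on $p$,
\begin{equation}\label{eq:main}
\begin{split}
\M\le\|T_\om\|_{A^p_\nu\to L^p_\nu}&\le C(p)\M^{\max\{1,p-1\}},\\
\M\le\|T^N_\om\|_{A^p_\nu\to L^p_\nu}&\le C(p)\M^{\max\{1,p\}}.
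\end{split}
\end{equation}
For each $p$, neither exponent on the right can be lowered.
\end{theorem}

For $\nu\in\DD$, condition (iii) reduces to $\DD_p(\om,\nu)<\infty$ by a short calculation given in Section~\ref{sec:doubling}. For every other weight the change of condition is unavoidable.

\begin{theorem}\label{th:tail}
Let $0<p<\infty$ and let $\nu\notin\DD$ be a radial weight. Then there is a radial weight $\om$ such that $T^N_\om:A^p_\nu\to L^p_\nu$ is bounded and $\DD_p(\om,\nu)=\infty$.
\end{theorem}

We deduce Theorem~\ref{th:main} from a three weight estimate, which is stated in terms of a partition of $[0,1)$ determined by $p$ and $\nu$. Put $K=4^{1/p}$ and
$$
e_n(z)=\frac{z^n}{\|z^n\|_{A^p_\nu}},\qquad\Psi(r)=\sup_{n\ge0}e_n(r),\qquad E_n=\{r\in[0,1):\Psi(r)\le Ke_n(r)\}.
$$
Starting from $r_0=0$, define
\begin{equation}\label{eq:partition}
m_k=\max\{n:r_k\in E_n\},\qquad r_{k+1}=\max E_{m_k},\qquad J_k=[r_k,r_{k+1}].
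\end{equation}
For $0<q<\infty$ and $l\in\Z$, let
$$
U(r)=\int_0^r\frac{d\eta(t)}{\omh(t)^q},\qquad w_k(r)=\int_{J_k\cap[r,1)}\Psi(s)\om(s)\,ds,\qquad Z_l=\{k:2^l\le U(r_k)<2^{l+1}\}.
$$
Finally, for $q\le p$ and $0<\sigma<\infty$, put $\frac1\gamma=\frac1q-\frac1p$, $\frac1\tau=\max\{0,\frac1\sigma-\frac1p\}$ and
$$
C_\sigma=\left\|\left\{\Big(\int_{J_k}w_k^q\,dU\Big)^{\frac1q}\right\}_{k\ge0}\right\|_{\ell^\gamma}
+\left\|\left\{2^{\frac lq}\big\|\{w_k(r_k)\}_{k\in Z_l}\big\|_{\ell^\tau}\right\}_{l\in\Z}\right\|_{\ell^\gamma}.
$$
The first term is a local testing constant and the second is of Muckenhoupt type. Note that $C_\sigma=C_p$ for all $\sigma\ge p$.

\begin{theorem}\label{th:three}
Let $0<q\le p<\infty$ and let $\om,\nu,\eta$ be radial weights. Then, with comparison constants depending only on $p$ and $q$,
\begin{itemize}
\item[\rm(i)] $\|T^N_\om\|_{A^p_\nu\to L^q_\eta}\asymp C_1$;
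\item[\rm(ii)] $\|T_\om\|_{A^p_\nu\to L^q_\eta}\asymp C_2$ if $q\le2$;
\item[\rm(iii)] $C_2\lesssim\|T_\om\|_{A^p_\nu\to L^q_\eta}\lesssim C_{q'}$ if $q>2$.
\end{itemize}
If $\nu\in\DD$, then $\|T_\om\|_{A^p_\nu\to L^q_\eta}\le C(p,q,\nu)\,C_2$ also for $q>2$.
\end{theorem}

The main step of the proof is Proposition~\ref{pr:maximal}. It dominates $N(f)$, on the annulus over $J_k$, by a single monomial times a function of the angle, and it controls the $L^p$-norms of these functions in $\ell^p$. A three circles theorem with integer exponents keeps the constants independent of the weights. Theorem~\ref{th:main} then follows from a self-improvement: when $\eta=\nu$, the testing condition forces $U$ to double within $O(\M^p)$ consecutive intervals $J_k$.

Partitions adapted to dominant monomials go back to Lusky \cite{Lu}, and related constructions appear in \cite{AD,RW}. R\"atty\"a and Wang \cite{RW} also combine such a partition with the theorems of M.~Riesz and Rubio de Francia, in their case to find the optimal exponent for the Bergman projection.

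Theorem~\ref{th:three} determines how far the monomial test extends to three weights.

\begin{corollary}\label{co:monomials}
If $p\le2$, then $\|T_\om\|_{A^p_\nu\to L^p_\eta}\asymp\M_p(\om,\nu,\eta)$ for all radial weights, and if $p\le1$, the same holds for $T^N_\om$. For each larger $p$, the condition $\M_p(\om,\nu,\eta)<\infty$ does not imply that the respective operator is bounded, even if $\nu\equiv1$.
\end{corollary}

Theorem~\ref{th:three} and the next result together settle the three weight problem for $\nu\in\DD$ and all exponents. The necessity part is \cite[Proposition~6]{KPR}.

\begin{proposition}\label{pr:p<q}
Let $0<p<q<\infty$ and $\nu\in\DD$, and let $\om,\eta$ be radial weights with $\widehat\eta>0$. Then each of $T_\om$ and $T^N_\om$ is bounded from $A^p_\nu$ to $L^q_\eta$ if and only if
$$
D=\sup_{0<r<1}\frac{\omh(r)^qU(r)+\int_r^1d\eta}{(1-r)^{\frac qp-1}\big(\int_r^1d\nu\big)^{\frac qp}}<\infty .
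$$
\end{proposition}

For non-doubling $\nu$ we do not treat the case $p<q$, and the two bounds in Theorem~\ref{th:three}(iii) differ. This gap has an arithmetic cause: by Proposition~\ref{pr:arithmetic}, the three weight problem for $q>2$ contains the $\ell^p\to L^q$ extension problem for an arbitrary finite set of frequencies.

Section~\ref{sec:norm} contains the proofs of Theorem~\ref{th:three} and of \eqref{eq:main}. Theorem~\ref{th:tail} and Proposition~\ref{pr:p<q} are proved in Section~\ref{sec:doubling}. The examples of Section~\ref{sec:examples} complete the proofs of Theorem~\ref{th:main} and Corollary~\ref{co:monomials}.

The conjugate exponent of $b>1$ is $b'$, and $\|\cdot\|_b$ is the $L^b$-norm for normalized measure on the unit circle. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Unless stated otherwise, $C$ depends only on the exponents involved. We often use that convolution with $\{\delta^{|k|}\}$, $0<\delta<1$, is bounded on $\ell^\sigma$ for every $\sigma>0$.

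\section{Norm estimates}\label{sec:norm}

\subsection{Test functions}

Put $\rho_{-1}=0$ and $\rho_n=\|z^{n+1}\|_{A^p_\nu}/\|z^n\|_{A^p_\nu}\in(0,1)$. This sequence is non-decreasing by the Cauchy--Schwarz inequality, and it tends to $1$ because $\widehat\nu>0$. Since $e_{n+1}(r)=e_n(r)r/\rho_n$, we have
\begin{equation}\label{eq:Psi}
\Psi=e_n\quad\text{on }[\rho_{n-1},\rho_n].
\end{equation}
Thus $\Psi$ is positive, continuous and non-decreasing. It is unbounded because $\|z^n\|_{A^p_\nu}\to0$. By \eqref{eq:Psi}, the function $x_n=e_n/\Psi$ is non-decreasing on $[0,\rho_n]$, equals $1$ on $[\rho_{n-1},\rho_n]$, and then decreases to $0$. Hence $E_n=\{x_n\ge1/K\}$ is a compact interval. Every $r\in[0,1)$ lies in at least one and at most finitely many $E_n$, so \eqref{eq:partition} makes sense, and $m_0=0$.

\begin{lemma}\label{le:partition}
The sequences $\{m_k\}$ and $\{r_k\}$ are strictly increasing, and $r_k\to1$. Let $\kappa(n)=\min\{j:m_j\ge n\}$, so that $\kappa(m_k)=k$. Then, for all $k,n\ge0$,
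\begin{itemize}
\item[\rm(a)] $\Psi\le Ke_{m_k}$ on $J_k$;
\item[\rm(b)] $e_n\le K^{2-|k-\kappa(n)|}\Psi$ on $J_k$;
\item[\rm(c)] $\sum_{|j-\kappa(n)|\le3}\int_{J_j}e_n^p\,d\nu\ge\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s_k=\rho_{m_k}$. By \eqref{eq:partition} and \eqref{eq:Psi},
$$
x_{m_k+1}(r_k)<\frac1K\le x_{m_k}(r_k),\qquad x_{m_k}(s_k)=x_{m_k+1}(s_k)=1,\qquad x_{m_k}(r_{k+1})=\frac1K .
$$
It follows that $r_k<s_k<r_{k+1}$. In particular $x_{m_k+1}(r_{k+1})>1/K$, so $m_{k+1}>m_k$. Hence $s_k\to1$ and $r_k\to1$. Both endpoints of $J_k$ lie in the interval $E_{m_k}$, which gives (a).

If $n\le m_k$, then $x_n/x_{m_k}$ is non-increasing, and so
$$
x_n(s_{k+1})\le x_n(r_{k+1})\le K^{-1}x_n(s_k).
$$
If $n>m_k$ and $k\ge1$, then $x_n/x_{m_k+1}$ is non-decreasing, and so
$$
x_n(s_{k-1})\le x_n(r_k)\le K^{-1}x_n(s_k).
$$
Let $r\in J_k$ and $\kappa=\kappa(n)$. Iteration gives $x_n(r)\le x_n(s_{k-1})\le K^{1-(k-\kappa)}$ for $k\ge\kappa+1$, and $x_n(r)\le x_n(s_{k+1})\le K^{2-(\kappa-k)}$ for $k\le\kappa-2$. Since $x_n\le1$, this proves (b).

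The complement of $E_n$ is the union of the sets $\{e_m>Ke_n\}$, $m\ne n$. Each of them has measure at most $K^{-p}=\frac14$ for the probability measure $e_n^p\,d\nu$. Those with $m>n$ are nested, and so are those with $m<n$. Hence $\int_{E_n}e_n^p\,d\nu\ge\frac12$. By (b), $E_n$ meets $J_j$ only if $|j-\kappa(n)|\le3$, and (c) follows.
\end{proof}

By (a) we have $\int_{J_j}\Psi^p\,d\nu\le4$. Therefore (b) gives, for every finite sequence $a=\{a_k\}$,
\begin{equation}\label{eq:test}
\Big\|\sum_ka_ke_{m_k}\Big\|_{A^p_\nu}^p\lesssim\sum_j\Big(\sum_kK^{-|j-k|}|a_k|\Big)^p\lesssim\|a\|_{\ell^p}^p .
\end{equation}
These polynomials will be our test functions.

\subsection{A maximal inequality}

By Hardy's convexity theorem \cite[Theorem~1.5]{Du}, $\log M_p(r,f)$ is a non-decreasing convex function of $\log r$. The next lemma says that, at the cost of a constant, its supporting lines can be taken to have integer slope.

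\begin{lemma}\label{le:integer}
Let $0<p<\infty$. There is $c=c(p)>0$ such that for each $f$ analytic in $\D$ and each $0<t<1$ there exists an integer $n\ge0$ with
$$
M_p(r,f)\ge c\,(r/t)^nM_p(t,f),\qquad0<r<1 .
$$
\end{lemma}

\begin{proof}
Assume $f\not\equiv0$. By convexity, the inequality holds with constant $1$ for some real exponent $x\ge0$. Let $m=\lfloor x\rfloor$ and $g(z)=z^{-m}f(tz)/M_p(t,f)$ for $0<|z|<1/t$. Then $M_p(1,g)=1$ and $M_p(s,g)\ge\min\{1,s\}$.

Suppose that $c\le\frac14$ and that neither $n=m$ nor $n=m+1$ works. Then $M_p(a,g)<c$ and $M_p(b,g)<cb$ for some $a,b\in(0,1/t)$, and necessarily $a<c$ and $b>1/c$. Convexity of the means of $g$ and of $g/z$ yields
$$
M_p(s,g)\le c\min\{b,s/a\},\qquad a\le s\le b .
$$
The sub-mean value property of $|g|^p$ on the discs $D(z,|z|/2)$ now gives $|g|\le Cc$ on $|z|=2a$ and $|g|\le Ccb$ on $|z|=b/2$, with $C=C(p)$. Estimate the Laurent coefficients of non-positive index on the first circle, and the others on the second. This gives
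$$
1\le\max_{|z|=1}|g(z)|\le Cc\sum_{j\ge0}(2a)^j+Ccb\sum_{j\ge1}(2/b)^j\le6Cc,
$$
which is false for small $c$.
\end{proof}

\begin{proposition}\label{pr:maximal}
Let $0<p<\infty$, $f\in A^p_\nu$ and $A_k(\theta)=\sup_{r\in J_k}N(f)(re^{i\theta})/\Psi(r)$. Then
$$
\sum_{k\ge0}\|A_k\|_p^p\lesssim\sum_{k\ge1}\frac{M_p^p(r_k,f)}{\Psi(r_k)^p}\lesssim\|f\|_{A^p_\nu}^p .
$$
\end{proposition}

\begin{proof}
Let $I_j=\int_{J_j}M_p^p(r,f)\,d\nu(r)$. For $k\ge1$, Lemma~\ref{le:integer} provides $n$ such that $M_p(r_k,f)e_n(r)\lesssim e_n(r_k)M_p(r,f)$ for all $r$. Parts (c) and (b) of Lemma~\ref{le:partition} then give
$$
\frac{M_p^p(r_k,f)}{\Psi(r_k)^p}\lesssim\frac{e_n(r_k)^p}{\Psi(r_k)^p}\sum_{|j-\kappa(n)|\le3}I_j\lesssim\sum_{j\ge0}4^{-|k-j|}I_j .
$$
Summing over $k$ proves the second inequality.

For the first one, recall that $M_p(r,N(f))\lesssim M_p(r,f)$ by the Hardy--Littlewood theorem \cite[Theorem~II.3.1]{Ga}. Let $k\ge1$. The function
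$$
u(z)=\left(\frac{N(f)(z)}{e_{m_k}(|z|)}\right)^{\frac p2}=\sup_{\zeta\in\Gamma}\left|\frac{f(\zeta z)}{e_{m_k}(z)}\right|^{\frac p2}
$$
is continuous and subharmonic in $\D\setminus\{0\}$. So in the strip $\log r_k<\operatorname{Re}\xi<\log r_{k+1}$ the bounded function $u(e^\xi)$ is dominated by the Poisson integral of its boundary values. The two Poisson kernels of a strip are dilates of $\frac1{2\pi}\frac{\sin y}{\cosh x\mp\cos y}$. They are even in $x$, decreasing in $|x|$, and of mass at most one. Hence
$$
A_k(\theta)^{\frac p2}\le\sup_{r\in J_k}u(re^{i\theta})\le u_k^*(\theta)+u_{k+1}^*(\theta),
$$
where $u_j^*$ is the Hardy--Littlewood maximal function of $\theta\mapsto u(r_je^{i\theta})$. The $L^2$ maximal theorem and Lemma~\ref{le:partition}(a) yield
$$
\|A_k\|_p^p\lesssim\frac{M_p^p(r_k,f)}{\Psi(r_k)^p}+\frac{M_p^p(r_{k+1},f)}{\Psi(r_{k+1})^p}.
$$
Finally, $N(f)$ is non-decreasing along rays and $e_{m_0}$ is constant, so $A_0(\theta)\le KN(f)(r_1e^{i\theta})/\Psi(r_1)$.
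\end{proof}

\subsection{Proofs of Theorems~\ref{th:three} and~\ref{th:main}}

Two more lemmas are needed. The first is a discrete Hardy inequality, proved by the blocking technique, see \cite{GE}. Write $G_k(r)=\int_r^1e_{m_k}(s)\om(s)\,ds$.

\begin{lemma}\label{le:Hardy}
Let $0<q\le p<\infty$ and $0<\sigma<\infty$. The least constant $H$ such that
$$
\left(\int_0^1\big\|\{a_kw_k(r)\}_k\big\|_{\ell^\sigma}^q\,dU(r)\right)^{\frac1q}\le H\|a\|_{\ell^p}
$$
for all non-negative sequences $a$ satisfies $H\asymp C_\sigma$. The same is true with $G_k$ in place of $w_k$.
\end{lemma}

\begin{proof}
For $r\in J_k$ we have $w_j(r)=0$ if $j<k$, and $w_j(r)=w_j(r_j)$ if $j>k$. With $b_j=(a_jw_j(r_j))^\sigma$, the integral is therefore comparable to $\sum_ka_k^q\int_{J_k}w_k^q\,dU+X$, where
$$
X=\sum_k\big(U(r_{k+1})-U(r_k)\big)\Big(\sum_{j>k}b_j\Big)^{\frac q\sigma}=\int_0^\infty\Big(\sum_{j:\,U(r_j)>t}b_j\Big)^{\frac q\sigma}dt .
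$$
For $2^{l-1}\le t<2^l$, the last index set contains $Z_l$ and is contained in $\bigcup_{m\ge l-1}Z_m$. By the convolution inequality,
$$
X\asymp\sum_{l\in\Z}2^l\big\|\{a_jw_j(r_j)\}_{j\in Z_l}\big\|_{\ell^\sigma}^q .
$$
The norm of a diagonal operator is the $\ell^\tau$-norm of its entries when it acts from $\ell^p$ to $\ell^\sigma$, and their $\ell^\gamma$-norm when it acts from $\ell^p$ to $\ell^q$. Since the sets $Z_l$ are disjoint, we obtain $H\asymp C_\sigma$.

By Lemma~\ref{le:partition}, $w_k\le KG_k$ and $G_k\le K^2\sum_jK^{-|j-k|}w_j$. Put $\tilde a_j=\sum_kK^{-|j-k|/2}a_k$. Then $\|\tilde a\|_{\ell^p}\lesssim\|a\|_{\ell^p}$ and $a_kG_k\lesssim\sum_jK^{-|j-k|/2}\tilde a_jw_j$. Hence
$$
\|\{a_kw_k\}\|_{\ell^\sigma}\lesssim\|\{a_kG_k\}\|_{\ell^\sigma}\lesssim\|\{\tilde a_kw_k\}\|_{\ell^\sigma}
$$
at each $r$, and the last assertion follows.
\end{proof}

The second lemma belongs to classical Littlewood--Paley theory, compare \cite{CFF}, and we claim no novelty for it. For $b>2$ we imitate the usual proof of Paley's theorem on Fourier coefficients \cite[Chapter~XII]{Zy}.

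\begin{lemma}\label{le:blocks}
Let $1<b<\infty$ and $\sigma=\min\{b,b'\}$. Let $P_k$ be the Fourier projections onto finitely many disjoint finite intervals of $\Z$, and let $g=\sum_kP_kg$. Then $\|g\|_b\lesssim\big(\sum_k\|P_kg\|_b^\sigma\big)^{1/\sigma}$.
\end{lemma}

\begin{proof}
For $b\le2$ this follows from the inequality $\|g\|_b\lesssim\|(\sum_k|P_kg|^2)^{1/2}\|_b$ of Rubio de Francia \cite{RdF}; see \cite{Bo} for the circle.

Let $b>2$, and let $y_k>0$ with $\sum_ky_k=1$. Give the index $k$ the mass $y_k^2$, and consider the map $h\mapsto\{P_kh/y_k\}_k$ into functions on the product of the circle and the index set. It is a contraction in $L^2$. It is also of weak type $(1,1)$, because Kolmogorov's theorem gives
$$
\sum_ky_k^2\,\big|\{|P_kh|>\lambda y_k\}\big|\lesssim\sum_ky_k\frac{\|h\|_1}\lambda=\frac{\|h\|_1}\lambda .
$$
By Marcinkiewicz interpolation, $\sum_ky_k^{2-\sigma}\|P_kh\|_\sigma^\sigma\lesssim\|h\|_\sigma^\sigma$. Given $h$, discard the indices with $P_kh=0$ and take $y_k$ proportional to $\|P_kh\|_\sigma^b$. This gives $(\sum_k\|P_kh\|_\sigma^b)^{1/b}\lesssim\|h\|_\sigma$. Since $\langle g,h\rangle=\sum_k\langle P_kg,P_kh\rangle$, the assertion follows by duality.
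\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
We begin with the lower bounds. Let $a$ be a finite non-negative sequence and $f=\sum_k\epsilon_ka_ke_{m_k}$, where the $\epsilon_k$ are independent random signs. By \eqref{eq:test}, $\|f\|_{A^p_\nu}\lesssim\|a\|_{\ell^p}$ for every choice of signs. Khinchin's inequality gives
$$
\mathbb E\,\big|\omh(r)T_\om(f)(re^{i\theta})\big|^q\asymp\|\{a_kG_k(r)\}\|_{\ell^2}^q .
$$
By Kahane's inequality \cite[Theorem~4.7]{LT}, all moments of the norm of a Rademacher sum in a Banach space are comparable. We use this in $L^1([r,1),\om(s)\,ds)$. Since $\mathbb E|f(se^{i\theta})|\ge a_ke_{m_k}(s)\ge a_k\Psi(s)/K$ for $s\in J_k$,
$$
\mathbb E\,\big(\omh(r)T^N_\om(f)(re^{i\theta})\big)^q\gtrsim\Big(\int_r^1\mathbb E|f(se^{i\theta})|\,\om(s)\,ds\Big)^q\gtrsim\|\{a_kw_k(r)\}\|_{\ell^1}^q .
$$
Integrating against $d\theta\,dU(r)$ and using Lemma~\ref{le:Hardy}, we get $\|T_\om\|\gtrsim C_2$ and $\|T^N_\om\|\gtrsim C_1$.

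For every $f\in A^p_\nu$ we have $\omh(r)T^N_\om(f)(re^{i\theta})\le\sum_kA_k(\theta)w_k(r)$. Apply Lemma~\ref{le:Hardy} for each $\theta$, and then H\"older's inequality and Proposition~\ref{pr:maximal}:
$$
\|T^N_\om(f)\|_{L^q_\eta}^q\lesssim C_1^q\int_0^{2\pi}\Big(\sum_kA_k(\theta)^p\Big)^{\frac qp}d\theta\lesssim C_1^q\|f\|_{A^p_\nu}^q .
$$
This proves (i). It also proves (ii) for $p\le1$, since then $C_1=C_2$.

Now let $p>1$, let $f=\sum_n\widehat f(n)z^n$ be a polynomial, and fix $0<r<1$. Put
$$
g(e^{i\theta})=\omh(r)T_\om(f)(re^{i\theta})=\sum_n\widehat f(n)\om_{r,n}e^{in\theta},
$$
and let $P_k$ be the projection onto the frequencies in $[m_k,m_{k+1})$. The function $P_kg$ arises from $f(r_{k+1}e^{i\theta})$ by applying, on these frequencies, the multiplier
$$
\lambda_n=\int_r^1(s/r_{k+1})^n\om(s)\,ds .
$$
This sequence is positive and convex. Its maximum and its total variation on $[m_k,m_{k+1}]$ are thus at most $\lambda_{m_k}+\lambda_{m_{k+1}}$. As $r_{k+1}\in J_k\cap J_{k+1}$, Lemma~\ref{le:partition}(a) bounds this sum by $K(G_k(r)+G_{k+1}(r))/\Psi(r_{k+1})$. Summation by parts and the M.~Riesz theorem give
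\begin{equation}\label{eq:block}
\|P_kg\|_p\lesssim a_k\big(G_k(r)+G_{k+1}(r)\big),\qquad a_k=\frac{M_p(r_{k+1},f)}{\Psi(r_{k+1})},
\end{equation}
and $\|a\|_{\ell^p}\lesssim\|f\|_{A^p_\nu}$ by Proposition~\ref{pr:maximal}.

Take $b=\min\{p,\max\{q,2\}\}$ and $\sigma=\min\{b,b'\}$, and put $a_{-1}=0$. Since $q\le b\le p$, Lemma~\ref{le:blocks} and \eqref{eq:block} yield
\begin{equation}\label{eq:g}
\|g\|_q\lesssim\big\|\{(a_{k-1}+a_k)G_k(r)\}_k\big\|_{\ell^\sigma}.
\end{equation}
So $\|T_\om\|\lesssim C_\sigma$ by Lemma~\ref{le:Hardy}. If $q\le2$, then $\sigma=\min\{p,2\}$ and $C_\sigma=C_2$. If $q>2$, then $\sigma=q'$. This proves (ii) and (iii).

Finally, let $q>2$ and $\nu\in\DD$, and allow the constants to depend on $\nu$. If $j<k$ and $m_k\le2m_j$, then $e_{m_k}\lesssim e_{m_j}$ on $[0,1)$ by \eqref{eq:doubling}. Evaluating on $J_k$ and using Lemma~\ref{le:partition}(a),(b), we see that $k-j\lesssim1$. Thus each dyadic interval contains a bounded number of the $m_k$. By the Marcinkiewicz multiplier theorem \cite[Chapter~XV]{Zy}, the operators $\sum_k\pm P_k$ are uniformly bounded on $L^q$. Khinchin's and Minkowski's inequalities then give $\|g\|_q\lesssim(\sum_k\|P_kg\|_q^2)^{1/2}$. Hence \eqref{eq:g} holds with $\sigma=2$, and $\|T_\om\|\lesssim C_2$.
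\end{proof}

Suppose now that $q=p$. Since $\int_0^1G_k^p\,dU=\|T_\om(e_{m_k})\|_{L^p_\eta}^p$ and $w_k\le KG_k$,
$$
U(r_k)w_k(r_k)^p+\int_{J_k}w_k^p\,dU=\int_0^1w_k^p\,dU\le4\M_p(\om,\nu,\eta)^p ,
$$
where the first term is absent for $k=0$. Consequently
\begin{equation}\label{eq:CM}
C_\sigma\lesssim\M_p(\om,\nu,\eta)\Big(1+\sup_l(\#Z_l)^{1/\tau}\Big),
\end{equation}
and the last factor can be omitted when $\sigma\ge p$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and the lower bounds in \eqref{eq:main} are immediate. Assume (iii), and take $q=p$ and $\eta=\nu$. Note that $\M\ge1$ because $T_\om(1)=1$. For all $n$ and $r$,
$$
\M^p\ge\int_0^r\Big(\int_t^1e_n(s)\om(s)\,ds\Big)^pdU(t)\ge U(r)\,\omh(r)^pe_n(r)^p .
$$
Taking the supremum over $n$ gives $U\omh^p\Psi^p\le\M^p$, and hence
$$
dU=\omh^{-p}\,d\nu\ge\M^{-p}\,U\Psi^p\,d\nu .
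$$
By Lemma~\ref{le:partition}(c) with $n=m_k$, any seven consecutive intervals of the partition carry $\Psi^p\,d\nu$-mass at least $\frac12$. So if $j<k$ both belong to $Z_l$, then
$$
2^l\ge U(r_k)-U(r_j)\ge\M^{-p}\,2^{l-1}\Big\lfloor\frac{k-j}7\Big\rfloor .
$$
Therefore $\#Z_l\lesssim\M^p$, and \eqref{eq:CM} yields $C_\sigma\lesssim\M^{1+p/\tau}=\M^{\max\{1,p/\sigma\}}$. Now apply Theorem~\ref{th:three}. The choice $\sigma=1$ gives (i) and the bound for $T^N_\om$. The bound for $T_\om$ follows with $\sigma=2$ if $p\le2$, and with $\sigma=p'$ if $p>2$. The exponents are shown to be optimal in Section~\ref{sec:examples}.
\end{proof}

\section{The doubling condition}\label{sec:doubling}

In this section $V(r)=\int_r^1d\nu$ and $t_k=1-2^{-k}$, and constants may depend on $\nu$.

We first check that Theorem~\ref{th:main} contains Theorem~\ref{th:A}. Let $\nu\in\DD$, $q=p$ and $\eta=\nu$. Regarding $\chi_{[t,1)}$ as a radial function, we have
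$$
\|T_\om(\chi_{[t,1)})\|_{L^p_\nu}^p=\omh(t)^pU(t)+V(t).
$$
Given $t$, put $n=\lfloor t/(1-t)\rfloor$. Then $\chi_{[t,1)}(s)\lesssim s^n$, and $\|z^n\|_{A^p_\nu}^p\lesssim V(t)$ by doubling. Conversely, if $2^k\le n+1<2^{k+1}$, then
$$
s^n\lesssim\sum_{j=0}^k\exp(-2^{k-j-1})\chi_{[t_j,1)}(s),\qquad V(t_j)\lesssim C^{k-j}\|z^n\|_{A^p_\nu}^p .
$$
Together these estimates give $\M_p(\om,\nu,\nu)^p\asymp1+\DD_p(\om,\nu)$.

The following lemma is the reason why nothing similar is possible outside $\DD$.

\begin{lemma}\label{le:nondoubling}
If $\nu\notin\DD$, then $\liminf_{r\to1^-}V(r)\Psi(r)^p=0$.
\end{lemma}

\begin{proof}
Otherwise $V\Psi^p\ge c$ on $[0,1)$ for some $c>0$. Let $n,l\ge1$. By \eqref{eq:Psi}, $x_n(r)\ge(\rho_n/r)^l$ for $\rho_n\le r\le\rho_{n+l}$. Integrating by parts,
$$
1=np\int_0^1e_n(r)^pV(r)\frac{dr}r\ge cnp\int_{\rho_n}^{\rho_{n+l}}x_n(r)^p\frac{dr}r\ge\frac{cn}l\left(1-\Big(\frac{\rho_n}{\rho_{n+l}}\Big)^{lp}\right).
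$$
For $n\ge4/c$ take $l=\lfloor cn/2\rfloor\ge cn/4$. Then $(\rho_n/\rho_{n+l})^{lp}\ge\frac12$, so $\log(\rho_{n+l}/\rho_n)\lesssim1/n$. Iterating this along a geometrically increasing sequence of indices, and using $\rho_n\to1$, we get $\log(1/\rho_n)\lesssim1/n$. Thus $\|z^n\|_{A^p_\nu}/\|z^{2n}\|_{A^p_\nu}\le\rho_n^{-n}\lesssim1$, and $\nu\in\DD$ by \eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
We may assume $V(0)=1$. By Lemma~\ref{le:nondoubling} there are $0=b_0<b_1<\cdots$ such that
$$
V(b_j)\Psi(b_j)^p\le4^{-j},\qquad y_j:=2^jV(b_j)\le V(b_{j-1}),\qquad j\ge1 .
$$
In particular $y_{j+1}\le y_j/2$. Choose $a_j\in(b_{j-1},b_j)$ with $V(a_j)=\frac32V(b_j)$. Let $\om=\sum_{j\ge0}\om^{(j)}$, where
$$
\om^{(0)}=-(V^{2/p})',\qquad\om^{(j)}=\frac{y_j^{2/p}}{b_j-a_j}\chi_{[a_j,b_j]},\quad j\ge1 .
$$
The set $\{r:V(a_j)<V(r)<y_j\}$ lies in $(b_{j-1},a_j)$ and has $d\nu$-measure $y_j-V(a_j)$. On it we have $\omh\lesssim y_j^{2/p}\le\omh(a_j)$. Hence $\DD_p(\om,\nu)\gtrsim y_j/V(a_j)-1$, which tends to infinity.

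By Theorem~\ref{th:main}, it remains to bound $\|T_\om(e_n)\|_{L^p_\nu}$ uniformly in $n$. We have
$$
T_\om(e_n)(r)\le T_{\om^{(0)}}(e_n)(r)+\sum_{j\ge1}\Psi(b_j)\min\left\{1,\Big(\frac{y_j}{V(r)}\Big)^{2/p}\right\}.
$$
The map $V$ carries $d\nu$ to Lebesgue measure on $(0,1)$. So the $p$th power of the $L^p_\nu$-norm of the $j$th term is at most $2y_j\Psi(b_j)^p\le2^{1-j}$, and the sum has bounded norm. Moreover $e_n=h\circ V$ almost everywhere with respect to $d\nu$, where $h$ is non-increasing and $\|h\|_{L^p(0,1)}=1$. With $v=V(r)$,
$$
T_{\om^{(0)}}(e_n)(r)=v^{-2/p}\int_0^vh(u)\,d(u^{2/p})\le\sum_{l\ge0}2^{-2l/p}h(2^{-l-1}v).
$$
The $l$th term has norm at most $2^{(1-l)/p}$ in $L^p(0,1)$, and the proof is finished.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:p<q}]
By \cite[Proposition~6]{KPR}, the boundedness of $T_\om$ implies $D<\infty$. Conversely, assume $D<\infty$. Fix $b\in(p,q)$, with $b>1$ if $q>1$. For $f\in A^p_\nu$ put
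$$
F_k(\theta)=N(f)(t_{k+1}e^{i\theta}),\qquad X_k=2^{k(\frac1b-\frac1q)}M_b(t_{k+2},f).
$$
Then $\|F_k\|_b\lesssim2^{-k(\frac1b-\frac1q)}X_k$ and $\|F_k\|_\infty\lesssim2^{\frac kq}X_k$. Consequently
\begin{equation}\label{eq:Jawerth}
\Big\|\sum_ky_kF_k\Big\|_q^q\lesssim\sum_ky_k^qX_k^q,\qquad y_k\ge0 .
\end{equation}
For $q\le1$ this follows from $\|F_k\|_q\lesssim X_k$. For $q>1$ it follows from the $J$-method description of $(L^b,L^\infty)_{1-b/q,q}=L^q$, evaluated at the points $2^{-k/b}$ \cite[Chapters~3 and~5]{BL}. It is a form of Jawerth's embedding \cite{Ja}.

For $t_j\le r<t_{j+1}$ we have $T^N_\om(f)(re^{i\theta})\le F_j(\theta)+\omh(r)^{-1}\sum_{k>j}\omh(t_k)F_k(\theta)$. Hence \eqref{eq:Jawerth} gives
\begin{align*}
\|T^N_\om(f)\|_{L^q_\eta}^q&\lesssim\sum_{k\ge0}X_k^q\int_{t_k}^1d\eta+\sum_{k\ge1}X_k^q\,\omh(t_k)^qU(t_k)\\
&\lesssim D\sum_{k\ge0}\Big(2^{-k(\frac1p-\frac1b)}V(t_k)^{\frac1p}M_b(t_{k+2},f)\Big)^q\le D\|f\|_{L^b(\mu)}^q ,
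\end{align*}
where $\mu$ spreads the mass $2^{-k(b/p-1)}V(t_k)^{b/p}$ uniformly over each circle $|z|=t_{k+2}$. Since $b>p$ and $\nu\in\DD$, we have $\mu(S)\lesssim(\int_S\nu\,dA)^{b/p}$ for all Carleson squares $S$. By \cite[Theorem~1]{PR}, this condition implies $\|f\|_{L^b(\mu)}\lesssim\|f\|_{A^p_\nu}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{co:monomials}]
The positive assertions follow from Theorem~\ref{th:three} and \eqref{eq:CM}. For $p>1$ take $\nu\equiv1$, $\om(r)=(1-r)^{\frac1p-1}$ and $\eta(r)=1-r$. Then $U$ is bounded, and $\om_{r,n}\asymp(n+1)^{-1/p}\asymp\|z^n\|_{A^p_\nu}$ for $0\le r\le\frac12$. Hence $\M_p(\om,\nu,\eta)<\infty$.

Let $f(z)=\sum_{k=1}^L2^{k/p}z^{2^k}$ with $L\ge2$. Since $|f(z)|^p\lesssim\min\{2^L,(1-|z|)^{-1}\}$, we have $\|f\|_{A^p_\nu}\lesssim L^{1/p}$. On the other hand,
$$
M_1(s,f)\ge\max_{1\le k\le L}2^{k/p}s^{2^k}\gtrsim(1-s)^{-1/p},\qquad\tfrac12\le s\le1-2^{-L},
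$$
so $M_1(r,T^N_\om(f))\gtrsim L$ for $r\le\frac12$. Parseval's identity gives $M_2(r,T_\om(f))\gtrsim L^{1/2}$ for the same $r$. Thus $T^N_\om$ is unbounded for $p>1$, and $T_\om$ is unbounded for $p>2$.
\end{proof}

The remaining examples share one weight $\nu$. Let $1<p<\infty$, let $L\ge2$ be an integer, and let $0<\e\le\frac12$ and $h=\frac1{4L}$. The constants below do not depend on $L$ or $\e$. For $0\le k,n\le L$ put
$$
R_k=\e^{2(L-k)},\qquad c_k=\e^{k^2},\qquad\beta_n=\e^{2nL-n^2},\qquad\text{so that}\quad c_kR_k^n=\beta_n\e^{(n-k)^2}.
$$
Let $\pi_k$ be the uniform probability measure on $[(1-2h)R_k,(1-h)R_k]$ if $k<L$, and on $[1-2h,1)$ if $k=L$. Let $\pi_k'$ be the uniform probability measure on $[(1-h)R_k,R_k)$ for $0\le k\le L$. Define $\nu$ by
$$
d\nu=\sum_{k=0}^Lc_k^p\,d\pi_k .
$$
Then
\begin{equation}\label{eq:ex1}
\Big\|\sum_{n=0}^La_n\frac{z^n}{\beta_n}\Big\|_{A^p_\nu}^p\le\sum_k\Big(\sum_n|a_n|\e^{(n-k)^2}\Big)^p\lesssim\|a\|_{\ell^p}^p .
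\end{equation}
Since $(1-2h)^L\ge\frac12$, we have $\|z^n\|_{A^p_\nu}\ge\beta_n/2$ for $n\le L$, and $\|z^n\|_{A^p_\nu}\ge2^{L-n-1}c_L$ for $n>L$. For $k<L<n$ we also have $c_kR_k^n\le c_L\e^{L-k}\e^{2(n-L)}$. Therefore
\begin{equation}\label{eq:ex2}
c_kR_k^n\le2\e^{|n-k|}\|z^n\|_{A^p_\nu},\qquad k<L,\quad n\ge0 .
\end{equation}
Finally, $\pi_L'\le2\pi_L$ gives
\begin{equation}\label{eq:ex3}
c_L\int M_p(s,f)\,d\pi_L'(s)\le2\|f\|_{A^p_\nu}.
\end{equation}

\begin{proof}[Proof of the optimality in Theorem~\ref{th:main}]
Let $p>1$, let $\nu$ be as above with $\e=\frac12$, and put $\om(s)\,ds=\sum_{k=0}^Lc_k\,d\pi_k'(s)$. By \eqref{eq:ex2} and \eqref{eq:ex3}, $\om_{0,n}\lesssim\|z^n\|_{A^p_\nu}$ for all $n$. On the support of $\pi_j$, $j<L$, we have $c_j\le\omh\le2c_j$, and on $[1-2h,1-h]$ we have $\omh=c_L$. So each of these $L+1$ intervals contributes at most $\om_{0,n}^p$ to $\|T_\om(z^n)\|_{L^p_\nu}^p$. On $[1-h,1)$ the operator is the ordinary average, and Hardy's inequality bounds the contribution by $(p')^p\|z^n\|_{A^p_\nu}^p$. Hence $\M\lesssim L^{1/p}$.

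Let $f=\sum_{n=0}^Lz^n/\beta_n$, so that $\|f\|_{A^p_\nu}^p\lesssim L$ by \eqref{eq:ex1}. Let $j\le L/2$ and let $r$ lie in the support of $\pi_j$. The polynomial
$$
\omh(r)T_\om(f)(re^{i\theta})=\sum_{n=0}^L\frac{\om_{r,n}}{\beta_n}e^{in\theta}
$$
has positive coefficients, and those with $n\ge j$ are at least $\frac12$. Its real part is thus at least $L/8$ for $|\theta|\le1/L$. Also,
$$
\omh(r)M_p(r,T^N_\om(f))\ge\int_r^1M_1(s,f)\om(s)\,ds\ge\sum_{k=j}^L\frac{c_k}{\beta_k}\int s^k\,d\pi_k'(s)\ge\frac L4 .
$$
Summing over $j\le L/2$ gives $\|T_\om(f)\|_{L^p_\nu}^p\gtrsim L^p$ and $\|T^N_\om(f)\|_{L^p_\nu}^p\gtrsim L^{p+1}$. Hence
$$
\|T_\om\|\gtrsim(L^{1/p})^{p-1},\qquad\|T^N_\om\|\gtrsim(L^{1/p})^p .
$$
Letting $L\to\infty$ shows that the exponents $p-1$ and $p$ cannot be lowered.

The exponent $1$ cannot be lowered for any $p>0$, by the lower bounds in \eqref{eq:main}, because $\M$ takes arbitrarily large finite values. Indeed, for $\nu\equiv1$ and $\omh(r)=(1-r)^{(1+\delta)/p}$ with $0<\delta<1$, the calculation opening Section~\ref{sec:doubling} gives $\M^p\asymp1/\delta$.
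\end{proof}

Our last example concerns the gap in Theorem~\ref{th:three}(iii). For a finite non-empty set $Q\subset\N$ let
$$
\Lambda_{p,q}(Q)=\sup_{\|a\|_{\ell^p}\le1}\Big\|\sum_{n\in Q}a_ne^{in\theta}\Big\|_q .
$$

\begin{proposition}\label{pr:arithmetic}
Let $2<q\le p<\infty$ and $\delta>0$, and let $Q\subset\N$ be finite and non-empty. There are radial weights $\om,\nu,\eta$ such that $\|T_\om(e_n)\|_{L^q_\eta}\asymp1$ for $n\in Q$, $\|T_\om(e_n)\|_{L^q_\eta}\le\delta$ for $n\notin Q$, and
$$
\|T_\om\|_{A^p_\nu\to L^q_\eta}\asymp\Lambda_{p,q}(Q).
$$
\end{proposition}

\begin{proof}
Take $\nu$ as above with $L>\max Q$ and $\e\le1/L$, and put
$$
\om(s)\,ds=\sum_{k\in Q}c_k\,d\pi_k'(s)+\e c_L\,d\pi_L'(s).
$$
Let $d\eta$ be supported in $[0,R_0/2]$ and have total mass $\omh(0)^q$. Then $\|T_\om(f)\|_{L^q_\eta}=\|\sum_n\widehat f(n)\om_{0,n}e^{in\theta}\|_q$. For $n\in Q$ we have $\om_{0,n}\ge\beta_n/2$, and so $\om_{0,n}\asymp\beta_n\asymp\|z^n\|_{A^p_\nu}$ by \eqref{eq:ex1}--\eqref{eq:ex3}. For $n\notin Q$ the same estimates give $\om_{0,n}\lesssim\e\|z^n\|_{A^p_\nu}$. This proves the assertions on $T_\om(e_n)$ when $\e$ is small. Testing on $\sum_{n\in Q}a_nz^n/\om_{0,n}$ and using \eqref{eq:ex1} gives $\|T_\om\|\gtrsim\Lambda_{p,q}(Q)$.

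Conversely, let $\|f\|_{A^p_\nu}\le1$. By \eqref{eq:ex3} and Minkowski's inequality, the last summand of $\om$ contributes at most $2\e$ to $\|T_\om(f)\|_{L^q_\eta}$. Consider the other summands. Since $|\widehat f(n)|\,\|z^n\|_{A^p_\nu}\le1$, the frequencies outside $Q$ contribute at most $8L\e$ by \eqref{eq:ex2}. The frequencies in $Q$ contribute at most a constant times $\Lambda_{p,q}(Q)$, because
$$
\sum_{n\in Q}|\widehat f(n)\beta_n|^p\le2^p\sum_{n\in Q}c_n^p\int M_p^p(s,f)\,d\pi_n(s)\le2^p .
$$
As $\Lambda_{p,q}(Q)\ge1$, the upper bound follows.
\end{proof}

Classical estimates for lacunary series and for the Dirichlet kernel, together with the Hausdorff--Young inequality, give $\Lambda_{p,q}(Q)\asymp m^{\frac12-\frac1p}$ for $Q=\{2,4,\dots,2^m\}$ and $\Lambda_{p,q}(Q)\asymp m^{\frac1{q'}-\frac1p}$ for $Q=\{1,\dots,m\}$. These exponents are the values of $1/\tau$ in the two bounds of Theorem~\ref{th:three}(iii).

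\end{document}
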